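# Irreducible fine-tuning in testable type II seesaw scenarios

Claude

*Autonomous unpublished manuscript*

## Abstract

The scalar triplet of the type II seesaw model shifts the Higgs mass, but the one-loop shift can be removed by a choice of portal coupling. We derive naturalness limits that no choice of quartic couplings can evade. We compute the two-loop threshold correction to the Higgs mass parameter for small triplet vacuum expectation value. If the correction is to stay below the Higgs mass under a factor-two change of the renormalization scale, then $M_\Delta\le7.5$ TeV, and this limit is optimal. The same calculation corrects and strengthens the best existing limit based on a sensitivity measure at the triplet scale. If the model holds up to the Planck scale and the criterion is imposed at every scale, we prove from the one-loop renormalization group equations that $M_\Delta\le0.92$ TeV. This replaces the natural range of about 3 TeV found in parameter scans, and lies just below the present LHC reach.

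## I. Introduction

A heavy particle that generates neutrino mass also contributes to the Higgs mass, and a limit on this contribution bounds the seesaw scale [1]. For the type II seesaw, Dev, Miralles Vila and Rodejohann [2] combined the one-loop correction at $\mu=M_\Delta$ with stability and perturbativity up to the Planck scale. For eV-scale triplet vacuum expectation values (VEVs), their scan found natural points up to about 3 TeV and hardly any beyond 4 TeV. This is not an upper limit, because the correction is proportional to a portal coupling $\lambda_4$ whose allowed range includes zero.

Smaller numbers have been obtained with additional input.

- Farina, Pappadopulo and Strumia [3] computed the two-loop gauge contribution and found 200 GeV. This corresponds to $\lambda_4(M_{\rm Pl})=0$; see also Ref. [4].
- Haba, Ishida, Okada and Yamaguchi [5] found 350 GeV in a scan, multiplying fixed couplings by $\ln(M_{\rm Pl}^2/M_\Delta^2)$.

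The work closest to ours is that of Clarke and Cox [6]. They minimized a sensitivity measure numerically over the quartic couplings, and argued that running prevents a complete cancellation. They used two-loop running with one-loop matching, and left open whether their limit at the triplet scale rests on an accident of that approximation.

We obtain limits analytically, for all perturbative quartic couplings. The new ingredients are the two-loop threshold beyond its pure gauge part, and a set of differential inequalities that takes the place of a scan.

Section II fixes the notation. Section III derives the threshold correction and collects the other constraints. Section IV contains the mass limits and their consequences for colliders and lepton flavor violation (LFV), and Section V concludes.

## II. The Minimal Type II Seesaw Model

### A. Basics

We use the couplings of Ref. [2]:

$$
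\begin{aligned}
\mathcal V={}&m^2\Phi^\dagger\Phi+\tfrac{\lambda}{2}(\Phi^\dagger\Phi)^2+M^2\,{\rm Tr}\,\Delta^\dagger\Delta+\tfrac{\lambda_1}{2}({\rm Tr}\,\Delta^\dagger\Delta)^2
+\tfrac{\lambda_2}{2}\big[({\rm Tr}\,\Delta^\dagger\Delta)^2-{\rm Tr}(\Delta^\dagger\Delta)^2\big]\\
&+\lambda_4\,\Phi^\dagger\Phi\,{\rm Tr}\,\Delta^\dagger\Delta+\lambda_5\,\Phi^\dagger[\Delta^\dagger,\Delta]\Phi
+\big(\tfrac{\Lambda_6}{\sqrt2}\Phi^Ti\sigma_2\Delta^\dagger\Phi+{\rm h.c.}\big).
\end{aligned}\tag{1}
$$

All parameters are defined in the $\overline{\rm MS}$ scheme, and $M_\Delta=M(M_\Delta)$. The neutrino mass matrix is $\sqrt2\,v_\Delta Y_\Delta$.

We take $v_\Delta\lesssim1$ MeV, which includes the whole region where the triplet decays to leptons. Then $|\Lambda_6|/M_\Delta\simeq2v_\Delta M_\Delta/v^2<10^{-3}$ for the masses of interest, and $\Lambda_6$ can be dropped in loops. We neglect $m^2$ against $M^2$, and all Standard Model (SM) Yukawa couplings except $y_t$.

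The following abbreviations are used throughout:

$$
\begin{aligned}
&\eta=\frac1{16\pi^2},\qquad s=6g^4+3g'^4,\qquad Q=4\lambda_4^2+8\lambda_5^2,\qquad \kappa=8\lambda_1+2\lambda_2,\\
&c_\Delta=2g^2+g'^2,\qquad c_\Phi=\tfrac14(3g^2+g'^2),\qquad \tau=4\,{\rm Tr}\,Y_\Delta^\dagger Y_\Delta=\frac{2\sum_im_i^2}{v_\Delta^2}.
\end{aligned}\tag{2}
$$

### B. Running

Let a dot denote the derivative with respect to $t=\eta\ln(\mu/M_\Delta)$, and define

$$\gamma_m=6(\lambda+y_t^2-c_\Phi),\qquad \gamma_M=\kappa+\tau-6c_\Delta .$$

The one-loop renormalization group equations (RGEs) [5, 7] take the form

$$
\dot{m}^2=\gamma_m m^2+6\lambda_4M^2,\qquad \dot{M}^2=\gamma_MM^2,\qquad \dot\lambda_4=(\gamma_m+\gamma_M)\lambda_4+s+Q,\tag{3}
$$

where $\dot m^2$ means $d(m^2)/dt$, and likewise for $M^2$. We also need

$$
\begin{aligned}
\dot\lambda&=12\lambda^2+12\lambda(y_t^2-c_\Phi)-12y_t^4+\tfrac94g^4+\tfrac32g^2g'^2+\tfrac34g'^4+6\lambda_4^2+4\lambda_5^2,\\
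\dot\kappa&=\tfrac74\kappa^2+15\lambda_2^2+2(\tau-6c_\Delta)\kappa+168g^4+96g^2g'^2+96g'^4+32\lambda_4^2+16\lambda_5^2-12\tau_2,\\
\dot\tau&=\tau^2+3\tau_2-12c_\Phi\tau,
\end{aligned}\tag{4}
$$

with $\tau_2=16\,{\rm Tr}(Y_\Delta^\dagger Y_\Delta)^2\le\tau^2$.

Ref. [5] lists an additional term proportional to $\tau_2$ in $\dot\lambda_4$. A fermion box with two doublet legs requires charged-lepton Yukawa couplings, so we omit it. It would be below 0.5% of $s$ in Section IV B.

## III. Constraints on the Model

### A. Correction to the Higgs mass and naturalness

Integrating out the triplet gives $m^2_{\rm eff}=m^2+\delta m^2$, with $\delta m^2=M^2f$. With $L=\ln(M^2/\mu^2)$, the result through two loops is

$$
\boxed{\begin{aligned}
f={}&3\eta\lambda_4(L-1)+\eta^2\Big[\tfrac s4(3L^2+4L+7)+\tfrac34Q\,(L^2-4L+5)\Big]\\
&+\eta^2\lambda_4\Big[\tfrac32\kappa\,L(L-1)-3c_\Delta(3L^2-11L+12)+\tfrac32\tau\big(L^2-3L+3+\tfrac{\pi^2}{3}\big)\Big].
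\end{aligned}}\tag{5}
$$

The one-loop term is known [2, 8], and the term proportional to $s$ reproduces Eq. (17) of Ref. [3]. To our knowledge the other terms have not been given for this model. They could also be extracted from the general two-loop potential [9], but the direct derivation is short.

We evaluate the Euclidean doublet self-energy at zero momentum in $d=4-2\epsilon$ dimensions, with all light fields massless. The tadpole integral is

$$
A=\int_k\frac1{k^2+M^2}=-\eta M^2a,\qquad a=\frac1\epsilon+\ell+\epsilon a_1+\dots,\qquad \ell=1-L .
$$

The one-loop term is $3\lambda_4A$. At two loops we need the standard integrals [10]

$$
I_n=\int_{k,q}\frac{1}{(k^2+M^2)\,((k+q)^2+M^2)\,(q^2)^n},\qquad J=\int_{k,q}\frac1{(k^2+M^2)\,(k+q)^2\,q^2}.
$$

Their values are

$$
I_1=-\frac{1-\epsilon}{1-2\epsilon}\frac{A^2}{M^2},\qquad I_2=-\frac{1-\epsilon}{2(1+2\epsilon)}\frac{A^2}{M^4},\qquad J=\frac R2I_1,\tag{6}
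$$

where $R=\Gamma(1-\epsilon)\Gamma(1+2\epsilon)/\Gamma(1+\epsilon)=1+\pi^2\epsilon^2/3+\dots$.

In Landau gauge a cubic gauge vertex on an external leg vanishes, and scaleless integrals vanish as well. Three classes of diagrams remain.

*Gauge seagull with a triplet vacuum polarization.* Let $B(q)$ be the bubble with two triplet propagators. Per unit Dynkin index and squared gauge coupling, the trace of the polarization is

$$\Pi_{\mu\mu}=(2d-4)A+(4M^2+q^2)B(q).$$

The group factor is $\frac34\cdot2g^4+\frac14\cdot3g'^4=s/4$. The diagram therefore equals

$$-\frac s4\int_q\frac{\Pi_{\mu\mu}}{q^4}=-\frac s4\,(4M^2I_2+I_1).$$

*Sunset with two portal vertices.* The vertex is the matrix $C=\lambda_4-\lambda_5\,\sigma^aT^a$ on the doublet-triplet product space. The diagram equals $-\frac12{\rm Tr}\,C^2\,I_1=-\frac34QI_1$.

*Both external legs on one portal vertex.* The traceless $\lambda_5$ term drops out. What remains is $\lambda_4\,\partial V_2/\partial M^2=2(1-\epsilon)\lambda_4V_2/M^2$, where

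$$
V_2=\tfrac34\kappa A^2+\tfrac32c_\Delta(4M^2I_1+A^2)-\tfrac32\tau M^2J\tag{7}
$$

is the two-loop vacuum energy of the triplet. Its three terms are the scalar figure-eight, gauge boson exchange and the lepton loop.

The counterterms follow by inserting the bare values $\lambda_4+\eta\dot\lambda_4/2\epsilon$ and $M^2(1+\eta\gamma_M/2\epsilon)$ into $3\lambda_4A$. The part containing $\gamma_m$ is the SM renormalization of $m_{\rm eff}^2$ and cancels in the matching. In units of $\eta^2M^2$, the contributions are:

| Prefactor | Diagram | Counterterm | Finite part of the sum |
|---|---|---|---|
| $s/4$ | $\frac{(1-\epsilon)(3-2\epsilon)}{1-4\epsilon^2}a^2$ | $-6a/\epsilon$ | $3\ell^2-10\ell+14$ |
| $3Q/4$ | $\frac{1-\epsilon}{1-2\epsilon}a^2$ | $-2a/\epsilon$ | $\ell^2+2\ell+2$ |
| $3\lambda_4\kappa/2$ | $(1-\epsilon)a^2$ | $-(2-\epsilon)a/\epsilon$ | $\ell^2-\ell$ |
| $-3\lambda_4c_\Delta$ | $\frac{(1-\epsilon)(3-2\epsilon)}{1-2\epsilon}a^2$ | $-3(2-\epsilon)a/\epsilon$ | $3\ell^2+5\ell+4$ |
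| $3\lambda_4\tau/2$ | $\frac{(1-\epsilon)^2}{1-2\epsilon}Ra^2$ | $-(2-\epsilon)a/\epsilon$ | $\ell^2+\ell+1+\pi^2/3$ |

As a check, both $a_1$ and the nonlocal pole $\ell/\epsilon$ cancel in every row. The remaining poles renormalize $m^2$, and the finite parts add up to Eq. (5).

For $\mu\gg M_\Delta$ the couplings must be allowed to run. There we define the correction as the one-loop threshold plus the integrated inhomogeneous term of the RGE for $m^2$:

$$
\delta m^2(t)=-3\eta\,u(0)-6\int_0^tu(t')\,dt',\qquad u=\lambda_4M^2 .\tag{8}
$$

For constant $u$ this is the one-loop formula of Ref. [2]. The multiplicative running $\gamma_mm^2$, which is also present in the SM, is not counted.

Like stability and perturbativity, naturalness should hold at every scale up to the cutoff $\Lambda\ge M_\Delta$. Allowing the customary factor of two in the matching scale, we define

$$
F(\Lambda)=\max_{M_\Delta/2\,\le\,\mu\,\le\,\Lambda}\ \frac{2|\delta m^2(\mu)|}{m_h^2},\qquad m_h=125.2\ {\rm GeV},\tag{9}
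$$

and call the model natural if $F\le1$. Cancellations among couplings carry no penalty in this criterion. The factor 2 comes from $m_h^2=-2m^2_{\rm eff}$. It is included in Ref. [3] but not in Refs. [2, 5], in whose normalization our mass limits are larger by $\sqrt2$.

### B. Stability and perturbativity

For the Planck-scale limit we consider $0.8\ {\rm TeV}\le M_\Delta\le9$ TeV. The scale $M_{\rm Pl}=1.22\times10^{19}$ GeV then lies beyond $t=T\equiv0.22$. We assume:

1. There is no Landau pole for $t\le T$.
2. $\kappa(0)\ge0$, and $\lambda+y_t^2\ge0$ for $t\le T$.
3. $\tau(0)\le0.05$.

Assumption 2 follows from the stability conditions $\lambda\ge0$, $\lambda_1\ge0$ and $2\lambda_1+\lambda_2\ge0$ [11], and it also admits an SM-like metastable vacuum. Assumption 3 holds for $v_\Delta\ge0.5$ eV and $\sum m_i\le0.12$ eV, which covers all four benchmark VEVs of Ref. [2]. By Eq. (4), $\tau$ then decreases.

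We split the range at $t_1=0.07$ and write $D=T-t_1=0.15$.

**Gauge and top couplings.** We use $g=0.64779$, $g'=0.35830$ and $y_t=0.9369$ at $173.34$ GeV [12]. One-loop running gives

$$
2.44+5t\le g^{-2}\le2.55+5t,\qquad 7.44-\tfrac{47}3t\le g'^{-2}\le7.66-\tfrac{47}3t .\tag{10}
$$

In the SM, $y_t^2\simeq0.76$ at 0.8 TeV and decreases up to $M_{\rm Pl}$. The triplet increases $g$ and $g'$, which lowers $y_t$ further. Hence $y_t^2\le0.77$.

Equation (10) implies:

| | $t=0$ | $t=t_1$ | $t=T$ |
|---|---|---|---|
| $c_\Delta\le$ | 0.955 | 0.875 | 0.816 |
| $6c_\Phi\le$ | 2.05 | 1.85 | 1.65 |

The upper bounds are convex in $t$, so linear interpolation between any two columns is again an upper bound. On $[0,t_1]$ we also have $c_\Delta\ge0.82$ and $6c_\Phi\ge1.74$. Below, a subscript "$-$" means evaluation with the smallest gauge couplings allowed by Eq. (10).

**Triplet self-coupling.** Completing the square in Eq. (4) gives, for $\kappa\ge0$,

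$$
\dot\kappa\ge\tfrac74\big(\kappa-\tfrac{24}7c_\Delta\big)^2+p-0.03,\qquad p=\tfrac17\big(600g^4+96g^2g'^2+528g'^4\big).\tag{11}
$$

The function $p_-$ is convex. It equals 12.66 at $t_1$ and has its minimum, 11.2, near $t=0.175$. Thus $\dot\kappa>11$ everywhere, and $\kappa$ stays nonnegative.

On $[0,t_1]$, as long as $\kappa\le1.19$, we have $\dot\kappa\ge\frac74(2.81-1.19)^2+12.6>17$. Therefore

$$
\kappa\ge17t\quad(t\le t_1),\qquad \kappa\ge1.19+11(t-t_1)\quad(t\ge t_1).\tag{12}
$$

On $[t_1,T]$ we have $\frac{24}7c_\Delta\le3$, so $\dot\kappa\ge\frac74(\kappa-3)^2$ whenever $\kappa>3$. Absence of a pole then requires $\kappa(t_1)\le3+4/(7D)<6.81$.

**Higgs self-coupling.** Suppose $\lambda\ge0.77$ at some $t\le t_1$. From then on $\dot\lambda\ge12\lambda^2-4.1\lambda$, and $\lambda$ diverges within an interval

$$-\frac1{4.1}\ln\Big(1-\frac{4.1}{12\times0.77}\Big)=0.143<D.$$

This contradicts assumption 1, so $\lambda<0.77$ on $[0,t_1]$.

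Collecting these bounds,

$$
\gamma_m\le7.5\ \ \text{and}\ \ -5.73\le\gamma_M\le1.94\quad\text{on }[0,t_1],\qquad \gamma_m\ge-6c_\Phi\quad\text{on }[0,T].\tag{13}
$$

### C. Direct constraints and lepton flavor violation

The ATLAS multilepton search [13] excludes leptonically decaying doubly charged scalars up to about 1 TeV for equal branching ratios. A reinterpretation of ATLAS and CMS data with seesaw branching ratios gives an expected limit of 970 GeV for a degenerate triplet [14]. It covers both mass orderings, all Majorana phases and lightest neutrino masses up to 0.1 eV.

The MEG II limit ${\rm BR}(\mu\to e\gamma)<1.5\times10^{-13}$ [15] implies $v_\Delta M_\Delta\gtrsim0.9$ eV TeV [14].

## IV. Results and discussion

### A. Allowed masses for any cutoff

This subsection uses only Eq. (5) and perturbativity near $M_\Delta$. Between 1 and 10 TeV we have $s\simeq1.0$. With $|m^2_{\rm eff}|=m_h^2/2$, define

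$$
X=\frac{\eta^2sM_\Delta^2}{|m^2_{\rm eff}|}\simeq\Big(\frac{M_\Delta}{14\ {\rm TeV}}\Big)^2 .\tag{14}
$$

A test at the single scale $\mu=M_\Delta$ gives no limit even at two loops, since $f$ vanishes there for $\lambda_4\simeq\eta\,(7s/12+10\lambda_5^2)$. The situation is different at $\mu=M/\sqrt e$, where $L=1$. The one-loop term is then absent for every $\lambda_4$, and

$$
f\big|_{L=1}=\eta^2\Big[\tfrac72s+12\lambda_5^2+6\lambda_4^2-12c_\Delta\lambda_4+\tfrac12(3+\pi^2)\tau\lambda_4\Big].\tag{15}
$$

Let $f_{\max}=Fm_h^2/(2M_\Delta^2)$. The condition at $L=0$ gives $|\lambda_4|\le f_{\max}/(3\eta)+O(\eta)$. The terms of Eq. (15) that contain $\lambda_4$ are therefore $O(\eta f_{\max})+O(\eta^3)$. The other two terms are nonnegative. Up to relative corrections of order $\eta$,

$$
\boxed{F\ge\frac{\eta^2M_\Delta^2}{m_h^2}\,\big(7s+24\lambda_5^2\big)\ge\frac72X,\qquad\text{that is,}\quad M_\Delta\le7.5\ {\rm TeV}\,\sqrt F .}\tag{16}
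$$

The constant $7/2$ is optimal. Choose $\lambda_5(M_\Delta)=0$ and $\lambda_4(M_\Delta)=-\eta s/3$. Then $\lambda_4(\mu)=-\eta s\,(\frac13+\frac L2)$, and

$$f=\eta^2s\big[\tfrac72-\tfrac34(L-1)^2\big].$$

This saturates Eq. (16) for all $\Lambda\le2.7M_\Delta$.

Next we turn to the measure of Clarke and Cox [6], a variant of that of Barbieri and Giudice [16]:

$$
F_{\rm BG}^2=\sum_xD_x^2,\qquad D_x=\frac{\partial\ln|m^2_{\rm eff}|}{\partial\ln x}.
$$

Here $x$ runs over $m^2$, $M^2$ and the new quartic couplings at $\mu=\Lambda$.

For $L\le0$, $D_{\lambda_4}$ is of one-loop order. Every two-loop term containing $\lambda_4$ therefore changes $F_{\rm BG}$ only by a relative amount $O(\eta)$. Dropping these terms and using $m^2_{\rm eff}<0$, Eq. (5) gives

$$
\begin{aligned}
D_{m^2}+D_{\lambda_4}&=1+\frac{\eta^2M^2}{|m^2_{\rm eff}|}\Big[\tfrac s4(3L^2+4L+7)+6\lambda_5^2(L^2-4L+5)\Big],\\
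-D_{M^2}&=\frac{M^2}{|m^2_{\rm eff}|}\Big[3\eta\lambda_4L+\eta^2\tfrac s4(3L^2+10L+11)+6\eta^2\lambda_5^2(L-1)^2\Big].
\end{aligned}\tag{17}
$$

All four quadratic polynomials are nonnegative. Setting $L=0$ and using $D_{m^2}^2+D_{\lambda_4}^2\ge\frac12(D_{m^2}+D_{\lambda_4})^2$, we find

$$
\boxed{\min_{\lambda_i}F_{\rm BG}^2\Big|_{\Lambda=M_\Delta}=\frac12\Big(1+\frac74X\Big)^2+\Big(\frac{11}4X\Big)^2 .}\tag{18}
$$

The minimum is attained at $\lambda_5=0$ and $D_{m^2}=D_{\lambda_4}$. In particular $F_{\rm BG}>3.01X$, or $M_\Delta\le8.1\ {\rm TeV}\sqrt{F_{\rm BG}}$. At higher cutoffs within the range of fixed-order perturbation theory, $3L^2+4L+7\ge17/3$ still gives $F_{\rm BG}>X$.

For comparison, Eqs. (13)–(15) of Ref. [6], evaluated for the triplet, give $8X/\sqrt{12}=2.31X$ at large $X$. Equation (18) is 30% stronger.

It also settles the question left open there. In the arXiv version of Ref. [6], the one-loop threshold corresponds to $L+1$ in place of the $L-1$ of Eq. (5) and Ref. [2]. That sign produces the cancellation of $\lambda_5^2$ terms on which their limit relies. With $L-1$ and only one-loop matching, one finds instead $D_{M^2}\propto s-24\lambda_5^2$. The limit would then disappear at $\lambda_4=0$, $\lambda_5^2=s/24$. The two-loop constants turn this combination into $\frac{11}4s+6\lambda_5^2$, so they are needed for the limit to exist.

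Equations (16) and (18), written in terms of $X$, extend to any colorless complex scalar $n$-plet of hypercharge $Y$ whose particle number is conserved by the potential. One replaces $s$ by $\frac14n(n^2-1)g^4+nY^2g'^4$. The sunset coefficient remains a sum of squares, and the argument is unchanged.

### B. Allowed masses for a Planck-scale cutoff

Under the assumptions of Section III B, every solution of the one-loop RGEs satisfies

$$
\boxed{F(M_{\rm Pl})\ge\Big(\frac{M_\Delta}{0.92\ {\rm TeV}}\Big)^2 .}\tag{19}
$$

The reason is that $u=\lambda_4M^2$ has a strictly positive source. By Eq. (3),

$$
\dot u=\Gamma u+(s+Q)M^2,\qquad \Gamma=\gamma_m+2\gamma_M,\qquad s+Q\ge s_-.\tag{20}
$$

Thus $u$ crosses zero at most once and cannot remain near it. We distinguish two cases by the sign of $u(t_1)$.

In both cases we apply Jensen's inequality, $\langle e^\phi\rangle\ge e^{\langle\phi\rangle}$, to an average over a triangle. Such an average runs over two independent uniform points of an interval. A fractional position $\xi$ in that interval lies

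- below the larger point with probability $1-\xi^2$,
- below the smaller point with probability $(1-\xi)^2$,
- between the two points with probability $2\xi(1-\xi)$.

Moreover, $s_-$ is a sum of log-convex functions, so $\langle\ln s_-(t')\rangle\ge\ln s_-(\langle t'\rangle)$.

**Case $u(t_1)\le0$.** Integrating Eq. (20) downward shows that $u\le0$ on $[0,t_1]$. The threshold term in Eq. (8) is then nonnegative, and

$$
\frac{\delta m^2(t_1)}{M_\Delta^2}\ge6\iint_{0<t<t'<t_1}s_-(t')\exp\Big[\int_0^{t'}\gamma_M-\int_t^{t'}\Gamma\Big]dt\,dt' .
$$

The average of the exponent is

$$
t_1\int_0^1\big[(1-\xi)(1-3\xi)\,\gamma_M-2\xi(1-\xi)\,\gamma_m\big]d\xi .
$$

The weight of $\gamma_M$ integrates to zero, and its positive part has area $4/27$. By Eq. (13), the average is at least

$$-0.07\,\big(\tfrac4{27}\times7.67+\tfrac13\times7.5\big)>-0.255.$$

Since $\langle t'\rangle=2t_1/3$ and $s_-(2t_1/3)>0.836$,

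$$
\delta m^2(t_1)\ge3t_1^2\times0.836\times e^{-0.255}M_\Delta^2>0.0095\,M_\Delta^2 .\tag{21}
$$

**Case $u(t_1)>0$.** Integrating upward gives

$$
\frac{\delta m^2(t_1)-\delta m^2(T)}{M_\Delta^2}\ge6\iint_{t_1<t'<t<T}s_-(t')\exp\Big[\int_0^{t'}\gamma_M+\int_{t'}^{t}\Gamma\Big]dt\,dt' .
$$

The average of the exponent is now

$$
\int_0^{t_1}\gamma_M\,dt+D\int_0^1(1-\xi)(1+3\xi)\,\gamma_M\,d\xi+D\int_0^12\xi(1-\xi)\,\gamma_m\,d\xi .\tag{22}
$$

Both weights are nonnegative. The first has integral 1 and centroid $5/12$, and the second has integral $1/3$ and centroid $1/2$. Our lower bounds on $\gamma_M$ and $\gamma_m$ are linear on each subinterval, so they may be evaluated at the centroids. The three terms of Eq. (22) are at least

$$
\begin{aligned}
0.07\,(0.595-6\times0.915)&>-0.3427,\\
0.15\,(1.8775-6\times0.85042)&>-0.4838,\\
-0.05\times1.75&=-0.0875 .
\end{aligned}
$$

Their sum exceeds $-0.914$. With $\langle t'\rangle=0.12$ and $s_-(0.12)>0.694$,

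$$
\delta m^2(t_1)-\delta m^2(T)\ge3D^2\times0.694\times e^{-0.914}M_\Delta^2>0.0187\,M_\Delta^2 .\tag{23}
$$

In either case $|\delta m^2|>0.0093\,M_\Delta^2$ at $t_1$ or at $T$. Since $125.2\ {\rm GeV}/\sqrt{0.0186}=918$ GeV, this proves Eq. (19). Masses above 9 TeV are already unnatural by Eq. (16), so $F(M_{\rm Pl})\le1$ requires $M_\Delta\le0.92$ TeV.

The bound is stronger if $\lambda_4(M_\Delta)\ge0$, which holds for most of the range $-0.1<\lambda_4<0.5$ found in Ref. [2]. The second argument then applies to the whole interval $[0,T]$. With $\kappa\ge11t$, the averaged exponent exceeds $-1.1$, and $s_-(T/3)>0.776$. Both terms of Eq. (8) have the same sign, so $|\delta m^2(T)|>0.0375\,M_\Delta^2$ and

$$
F(M_{\rm Pl})\ge\Big(\frac{M_\Delta}{0.46\ {\rm TeV}}\Big)^2\qquad\text{if }\lambda_4(M_\Delta)\ge0 .\tag{24}
$$

The relation to Refs. [3, 5] is clearest if one keeps only a constant source $s$, so that $\lambda_4=s\,(t-t_0)$. The 200 GeV limit corresponds to $t_0=T$. The formula behind the 350 GeV limit, evaluated with $\lambda_4(M_\Delta)$, vanishes for $t_0=0$. The net correction at the Planck scale vanishes for $t_0=T/2$. Equation (19) covers all of these choices. The numerical Planck-scale limits of Ref. [6] use a different measure, which also penalizes cancellations between inputs, and are not superseded by it.

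### C. Implications for the LHC and LFV

For a model valid up to the Planck scale, Eqs. (19) and (24) give the following minimal values of $F$:

| $M_\Delta$ | Significance | Any $\lambda_4$ | $\lambda_4(M_\Delta)\ge0$ |
|---|---|---|---|
| 0.97 TeV | Expected LHC limit [14] | 1.1 | 4.4 |
| 1.8 TeV | MEG II limit for $v_\Delta=0.5$ eV | 3.8 | 15 |
| 3 TeV | Upper end of the scan of Ref. [2] | 10 | 42 |

Run 2 of the LHC is thus already sensitive to the whole natural mass range of a leptonically decaying triplet. For negative $\lambda_4$ the margin is only 5% in mass. We expect two-loop running and the difference between pole and running mass to be of similar size, so the first entry is not a firm exclusion. The multi-TeV region is unnatural by a wide margin.

## V. Conclusions

We have derived lower bounds on the fine-tuning of the type II seesaw model that hold for all perturbative quartic couplings.

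The two-loop threshold correction, Eq. (5), gives the optimal cutoff-independent limit $M_\Delta\le7.5\ {\rm TeV}\sqrt F$. It also fixes the minimum of the sensitivity measure at the triplet scale, Eq. (18), for which one-loop matching gives no limit at all. For a Planck-scale cutoff, the positive source in the running of the portal coupling restricts a natural triplet to $M_\Delta\le0.92$ TeV.

These statements refer to the $\overline{\rm MS}$ criteria defined above and to small $v_\Delta$. The Planck-scale limit has one-loop RGE accuracy, and we do not claim that its constant is optimal. A leptonically decaying triplet found well above 1 TeV would imply a tuned Higgs mass or further new physics below the Planck scale.
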